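# RelayVQA: An Estimate-Relaying Execution Framework for Provable Shot Reduction in Variational Quantum Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

Applications of Variational Quantum Algorithms (VQAs) consist of many related tasks, each of which needs many shots. TreeVQA reduces this cost while tasks share one parameter vector, but every branch pays in full once the tasks separate.

We show that tasks can keep sharing shots after they separate. Our framework, RelayVQA, passes estimates along a spanning tree of the parameter vectors. With edge lengths $\ell_e$, every task receives an unbiased estimate with the worst-case variance of $S$ private shots, at an expected total cost of
$$S\Big(1+\sum_e\sin\min(\ell_e,\pi/2)\Big).$$
This never exceeds TreeVQA's cost on the same vectors. For every list of edge lengths, it is asymptotically optimal among black-box protocols in the worst case, including the constant.

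We also bound the cost of complete one-parameter scans independently of the number of tasks. On an explicit family of $N$ Ising tasks, energy accuracy $\zeta$ costs RelayVQA $O(\zeta^{-2})$ shots and TreeVQA $\Omega(\zeta^{-2}\min(N,\zeta^{-1/2}))$. All results are analytical.

## 1 Introduction

VQAs are among the few algorithms suited to quantum devices without full error correction, with uses in chemistry [2] and optimization [3]. They keep circuits short by running them many times. Following [1], a *task* minimizes the energy of one Hamiltonian, and an *application* is a collection of tasks. A *shot* is one circuit execution. A *round* estimates an observable at the current parameters of every task.

Three factors multiply to give the cost of an application: (a) the shots per estimate, (b) the iterations per task, and (c) the number of tasks.

TreeVQA, due to Hou, Bharadwaj and Ravi [1], addresses the third factor. It optimizes a cluster of tasks with one parameter vector and splits the cluster when progress stalls. Its simulations show savings of $25.9\times$ on average, without a guarantee. Recent warm-start analyses [4, 5] give guarantees for passing *parameters* between tasks. In both approaches, a new parameter vector is measured from scratch, however close it is to one already measured.

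Our observation is that an *estimate* can be moved a distance $\ell\le\pi/2$ in parameter space for a fraction $\sin\ell$ of its original cost. The move adds no bias and preserves the variance bound. RelayVQA therefore pays for the length of a tree, where TreeVQA pays for its number of leaves.

**This paper contributes the following.**

1. A wrapper that executes a round at $C$ distinct parameter vectors for the price of $K\le\min(C,1+\Lambda)$ evaluations, where $\Lambda$ is their spanning-tree length. TreeVQA pays $C$ (Theorem 1).
2. A lower bound showing that the formula for $K$ cannot be improved, even by adaptive and biased protocols (Theorem 2).
3. A controller that brings all tasks to $\varepsilon$-stationarity with $\tilde O(p(1+D)\varepsilon^{-3})$ shots. Here $p$ counts parameters and $D$ is the length of the Hamiltonian path. No convexity or spectral gap is needed (Theorem 3).
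4. Ground-state guarantees under a gap and a local landscape condition, and an unbounded separation from TreeVQA (Theorems 4 and 5).

## 2 Background and Motivation

### 2.1 Variational Quantum Algorithms

An ansatz prepares a state $\rho(\theta)$, for $\theta\in\mathbb R^p$, by applying gates $e^{-\mathrm i\theta_jG_j}$ to a fixed input. Arbitrary fixed channels, including noise, may act between and after the gates. We scale the angles so that the eigenvalues of each $G_j$ lie in an interval of length 1. A Pauli rotation has $G_j=P/2$. Each gate has its own coordinate, and distances are measured in the $\ell_1$ norm.

A shot applies a fixed measurement and returns an outcome $y$ from a finite set. For a real *score* $O(y)$, write
$$f_O(\theta)=\mathbb E_\theta\,O(y),\qquad V_O=\sup_\theta\mathbb E_\theta\,O(y)^2.$$
This covers Pauli strings, commuting groups and randomly chosen bases.

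### 2.2 The Cost of a Single Evaluation

The mean of $S$ shots is unbiased and has variance at most $V_O/S$. We call this the *$S$-shot guarantee*. For a Pauli string $V_O=1$, which is the bound behind the usual shot budgets [1, Sec. 2.2].

### 2.3 The Cost of an Energy Landscape

For $N$ tasks, independent execution spends $NS$ shots per round and measurement setting. TreeVQA spends $CS$ when it has $C$ live clusters. As the accuracy target tightens, each state serves fewer tasks and $C$ rises toward $N$.

## 3 Observation: Estimates Can Be Moved

Fix $\theta$ and a direction $u$ with $\|u\|_1=1$. Expand each gate in the eigenbasis of its generator. Along the line $\theta+tu$, gate $j$ contributes frequencies of magnitude at most $|u_j|$. Hence $f_O(\theta+tu)$ is a finite linear combination of functions $e^{\mathrm i\omega t}$ with $|\omega|\le1$.

Such functions obey classical interpolation formulas [6, Ch. 11], which also underlie derivative shift rules [7]. We need the following one.

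**Lemma 1 (Relay rule).** *Let $0<\ell<\pi/2$, $a=\frac\pi4-\frac\ell2$ and $b=\frac\pi4+\frac\ell2$. For $k\in\mathbb Z$, put*
$$\alpha=\frac{\sin a}{\sin b},\quad B=\frac{\sin\ell}{\sin b},\quad t_k=b+k\pi,\quad q_k=\frac{\ell\sin a\sin b}{(a+k\pi)(b+k\pi)\sin\ell}.$$
*Then $q$ is a probability distribution. Every finite combination $f$ of the functions $e^{\mathrm i\omega t}$ with $|\omega|\le1$ satisfies*
$$f(\ell)=\alpha f(0)+B\sum_k(-1)^kq_kf(t_k).\tag{1}$$
*Moreover,*
$$B^2=(1-\alpha^2)\sin\ell.\tag{2}$$

*Proof.* On $[-1,1]$, define
$$\varphi(\omega)=\frac{e^{-\mathrm i\omega a}}{\sin a}-\frac{e^{-\mathrm i\omega b}}{\sin b}.$$
Both endpoint values equal $\cot a-\cot b=\sin\ell/(\sin a\sin b)$, so the 2-periodic extension is continuous. For $0<x<\pi$,
$$\frac12\int_{-1}^1e^{-\mathrm i\omega(x+k\pi)}\,d\omega=\frac{(-1)^k\sin x}{x+k\pi}.$$
The Fourier coefficients of $\varphi$ are therefore $(-1)^k\ell/((a+k\pi)(b+k\pi))$. They are absolutely summable, so on all of $[-1,1]$,
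$$\varphi(\omega)=\frac{\sin\ell}{\sin a\sin b}\sum_k(-1)^kq_ke^{\mathrm ik\pi\omega}.$$
Setting $\omega=1$ gives $\sum_kq_k=1$. Each $q_k$ is positive because $a+k\pi$ and $b+k\pi$ have the same sign. Multiplying the series by $e^{\mathrm i\omega b}\sin a$ gives (1) for $f(t)=e^{\mathrm i\omega t}$, and linearity gives the general case.

Finally, $\sin^2b-\sin^2a=\sin(b+a)\sin(b-a)=\sin\ell$. Thus $1-\alpha^2=\sin\ell/\sin^2b$, which is (2). ∎

Identity (2) is the source of the savings. Scaling an old estimate by $\alpha$ frees a fraction $1-\alpha^2$ of its variance budget. Estimating the sum in (1) with $S\sin\ell$ shots uses exactly that fraction.

## 4 RelayVQA: Relay-based VQA Execution

A round of RelayVQA has four steps.

1. Each task or cluster submits the parameter vector that its optimizer wants evaluated.
2. The wrapper joins the vectors by a minimum spanning tree.
3. It measures the root and relays the estimate along each edge using (1).
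4. Each optimizer receives an estimate at its own parameters.

Only the gate angles change, so no extra gates or qubits are needed. The shifts $t_k$ can be large, but Pauli rotation angles reduce modulo $2\pi$.

## 5 RelayVQA Framework Architecture

The relay executor shares shots across tasks and works with any optimizer. The sweep controller is a specific optimizer that also shares them across iterations.

### 5.1 Relay Executor

**Algorithm 1.** The input is an integer $S\ge1$ and a rooted spanning tree on vectors $\theta^1,\dots,\theta^N$. At the root, let $\hat f$ be the mean score of $S$ shots. Then process each edge from a parent $i$ to a child $j$, with $\ell=\|\theta^j-\theta^i\|_1$:

- If $\ell=0$, set $\hat f_j=\hat f_i$.
- If $\ell\ge\pi/2$, let $\hat f_j$ be the mean score of $S$ shots at $\theta^j$.
- Otherwise, let $m=S\sin\ell$, and round it randomly to $\tilde m\in\{\lfloor m\rfloor,\lceil m\rceil\}$ with mean $m$. For $r=1,\dots,\tilde m$, draw $k_r\sim q$ and take one shot $y_r$ at $\theta^i+t_{k_r}(\theta^j-\theta^i)/\ell$. Set
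$$\hat f_j=\alpha\hat f_i+\frac Bm\sum_{r=1}^{\tilde m}(-1)^{k_r}O(y_r).\tag{3}$$

All draws are independent. The executed circuits do not depend on $O$, so the same shots serve every task's score.

### 5.2 Sweep Controller

In this subsection, all parameterized gates are Pauli rotations with independent angles. Write
$$H(c)=\sum_Pc_PP,\qquad E(\theta,c)=\operatorname{tr}H(c)\rho(\theta),\qquad g=\nabla_\theta E.$$
Scale the tasks $c^1,\dots,c^N$ by a common factor so that $\|c^i\|_1\le1$. Let $c(s)$, $0\le s\le D$, be the polygonal path through them, parameterized by $\ell_1$ arc length. Then
$$D=\sum_i\|c^{i+1}-c^i\|_1$$
is their total length in TreeVQA's similarity metric. For a scan along a fixed curve, $D$ is at most the curve's length, however fine the grid.

**Gradient samples.** The parameter-shift rule [8] states that
$$g_j(\theta,c)=\tfrac12\big[E(\theta+\tfrac\pi2e_j,c)-E(\theta-\tfrac\pi2e_j,c)\big].$$
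Applying it once and twice gives
$$|E|,\ |g_j|,\ |\partial_j^2E|\ \le\ \|c\|_1.\tag{4}$$
Draw a uniform sign $\sigma$, and draw $P$ with probability $|c_P|/\|c\|_1$, as in [9]. Measure $P$ once at $\theta+\sigma\frac\pi2e_j$, with outcome $y=\pm1$. The sample
$$Y_j(\theta,c)=\sigma\|c\|_1\operatorname{sgn}(c_P)\,y$$
has mean $g_j(\theta,c)$ and magnitude at most $\|c\|_1$. We set $Y_j(\theta,0)=0$.

**Moves.** The controller keeps a gradient estimate $\hat g$ and a step length $h$. It takes $\alpha,B,t_k,q$ from Lemma 1 with $\ell=h$. At each move, it replaces every $\hat g_j$ by $\alpha\hat g_j$ plus the mean of $m$ fresh samples $X_j$:

- A *parameter move* $\theta\to\theta+hu$ uses $X_j=B(-1)^kY_j(\theta+t_ku,c)$, with $k\sim q$.
- A *Hamiltonian move* $c\to c'$ uses $X_j=Y_j(\theta,c'-\alpha c)$.

By Lemma 1 in the first case, and linearity in $c$ in the second,
$$\mathbb EX_j=g_j(\text{new point})-\alpha\,g_j(\text{old point}).\tag{5}$$

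**Algorithm 2.** The input is an initial $\theta$, a tolerance $\varepsilon\in(0,1]$ and a failure probability $\delta\in(0,1)$. Put
$$h=\frac\varepsilon4,\quad T=\Big\lceil\frac{36(2+D)}{\varepsilon^2}\Big\rceil,\quad S=\Big\lceil\frac2{h^2}\ln\frac{2p(T+1)}\delta\Big\rceil,\quad m=\lceil4hS\rceil.$$
Initialize each $\hat g_j$ as the mean of $S$ samples $Y_j(\theta,c(0))$. Then, for $s=0,h,\dots,h\lfloor D/h\rfloor$:

1. If $s>0$, make a Hamiltonian move to $c(s)$.
2. While $\|\hat g\|_\infty>2h$, choose $j$ maximizing $|\hat g_j|$ and make a parameter move with $u=-\operatorname{sgn}(\hat g_j)e_j$.
3. Assign the current $\theta$ to all tasks whose position on the path lies in $[s,s+h)$.

If more than $T$ moves are required, abort and report zero for every energy.

### 5.3 Post-Processing

Energies are read out by running Algorithm 1 on the assigned vectors, joined in task order. Let $\bar c_P=\max_i|c^i_P|$ and $\lambda=\sum_P\bar c_P$, so that $\lambda\le1+D$. Each shot measures $P$ with probability $\bar c_P/\lambda$. Task $i$ uses the score $O_i(P,y)=\lambda c^i_Py/\bar c_P$. Its mean is $E(\theta,c^i)$, and
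$$V_{O_i}=\lambda\sum_P(c^i_P)^2/\bar c_P\le\lambda.\tag{6}$$

## 6 Tailoring for QAOA

In QAOA the circuit depends on the task. For weighted MaxCut on $n$ vertices, a layer with parameters $(\gamma,\beta)$ consists of edge rotations by $-\gamma w_e$ and vertex rotations by $2\beta$. Instances on a common graph are therefore points in one angle space, at distance
$$\sum_{\text{layers}}\Big(\sum_e|\gamma w_e-\gamma'w'_e|+2n|\beta-\beta'|\Big).$$
Algorithm 1 applies directly, and each measured bitstring scores every instance. The optimizers can keep two parameters per layer. Algorithm 2 applies to the multi-angle ansatz used in [1].

## 7 Methodology

### 7.1 Cost Model

We count shots. A *black-box protocol*, in the spirit of [10], chooses angles and observes outcomes without simulating the circuit. It may be randomized, adaptive and biased. It may also stop adaptively, subject to an arbitrary finite cap. Some restriction on simulation is necessary, since unlimited classical computation needs no shots.

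### 7.2 Evaluation Metrics

For a round, we require the $S$-shot guarantee at every submitted vector. For an application, we call a method *$\zeta$-accurate* if both of the following hold:

- With probability at least $1/2$, every returned state has energy within $\zeta$ of its task's ground energy.
- Every reported ground energy has mean absolute error at most $3\zeta$.

### 7.3 Baseline

We allow TreeVQA any optimizer, any splitting rule and any fixed number $S$ of shots per Pauli term. As in [1, Algorithm 1], it evaluates each final cluster state and reports, for each task, the lowest estimate over those states. This evaluation uses $S$ independent shots per term at each cluster's final parameters.

## 8 Evaluation

### 8.1 Shot Reduction in Every Round

For a tree with edge lengths $\ell_e$, define
$$\kappa(\ell)=\sin\min(\ell,\pi/2),\qquad K=1+\sum_e\kappa(\ell_e),\qquad\Lambda=\sum_e\ell_e.$$

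**Theorem 1.** *Algorithm 1 uses $KS$ shots in expectation, and never more than $\min(NS,\,KS+N)$. For every score $O$ and every $i$,*
$$\mathbb E\hat f_i=f_O(\theta^i),\qquad\operatorname{Var}\hat f_i\le V_O/S.$$
*For a minimum spanning tree on $C$ distinct vectors, $K\le\min(C,1+\Lambda)$. If two of them are closer than $\pi/2$, then $K<C$.*

*Proof.* An edge uses $S\kappa(\ell_e)$ shots in expectation, and at most $\lceil S\kappa(\ell_e)\rceil\le S$. The bounds on $K$ follow from $\kappa(\ell)\le\min(1,\ell)$ and the fact that a minimum spanning tree contains a shortest pairwise edge.

We prove the guarantee by induction from the root. Only update (3) needs an argument. Let $Z=(-1)^kO(y)$ be one summand, with mean $z$. The correction in (3) has mean $Bz$, which equals $f_O(\theta^j)-\alpha f_O(\theta^i)$ by (1). Hence $\hat f_j$ is unbiased.

Randomized rounding gives $\operatorname{Var}\tilde m\le m-\lfloor m\rfloor\le m$. By the law of total variance,
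$$\operatorname{Var}\sum_{r=1}^{\tilde m}Z_r=m\operatorname{Var}Z+z^2\operatorname{Var}\tilde m\le m\,\mathbb EZ^2\le mV_O.$$
The correction is independent of $\hat f_i$, so (2) gives
$$\operatorname{Var}\hat f_j\le\frac{\alpha^2V_O}S+\frac{B^2V_O}{S\sin\ell}=\frac{V_O}S.\qquad∎$$

Each round uses fresh shots, so the guarantee holds conditionally on the optimizers' history. The executor can thus run inside TreeVQA, where it lowers the cost of a round from $CS$ to $KS$. For SPSA, a perturbation common to all tasks translates the vectors and leaves $K$ unchanged.

### 8.2 Optimality of the Shot Count

**Theorem 2.** *Take any lengths $\ell_1,\dots,\ell_{N-1}>0$, and let $K=1+\sum_i\kappa(\ell_i)$. In $\mathbb R^{N-1}$, put $\theta^1=0$ and $\theta^{i+1}=\theta^i+\ell_ie_i$. Suppose a black-box protocol estimates every $f(\theta^i)$ with mean squared error at most $1/S$, for every ansatz and $\pm1$-valued measurement. If $KS>\pi^2N^2$, then on some instance its expected number of shots is at least*
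$$\big(\sqrt{KS}-\pi N\big)^2.$$

The minimum spanning tree of these points has exactly the prescribed lengths. As $S\to\infty$, the ratio of this bound to the cost in Theorem 1 tends to 1.

*Proof.* **Step 1: unit vectors.** For $1\le i<N$, let
$$\bar\ell_i=\min(\ell_i,\pi/2),\qquad s_i=\sin\bar\ell_i,\qquad\alpha_i=\sqrt{\frac{1-s_i}{1+s_i}}.$$
Set $s_0=s_N=1$ and $w_k=(s_{k-1}+s_k)/2$, so that $\sum_{k=1}^Nw_k=K$. Define $F^i\in\mathbb R^N$ by
$$F^i_k=\sqrt{w_k}\prod_{j=\min(i,k)}^{\max(i,k)-1}\alpha_j.$$
Let $L_i=\sum_{k\le i}(F^i_k)^2$ and $U_i=\sum_{k\ge i}(F^i_k)^2$. From $L_1=w_1$ and $L_{i+1}=\alpha_i^2L_i+w_{i+1}$, induction gives $L_i=(1+s_i)/2$. Symmetrically, $U_i=(1+s_{i-1})/2$. Therefore
$$\|F^i\|_2^2=L_i+U_i-w_i=1,\qquad\langle F^i,F^{i+1}\rangle=\alpha_i(L_i+U_{i+1})=\cos\bar\ell_i.$$
We may thus write $F^{i+1}=\cos\bar\ell_i\,F^i+\sin\bar\ell_i\,v^i$, with $v^i$ a unit vector orthogonal to $F^i$.

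**Step 2: a circuit.** We use the standard encoding of vectors by anticommuting observables [11]. Take pairwise anticommuting Pauli strings $\Gamma_1,\dots,\Gamma_N$ on $n=\lceil N/2\rceil$ qubits, and let $\Gamma(x)=\sum_kx_k\Gamma_k$. Then
$$\Gamma(x)\Gamma(x')+\Gamma(x')\Gamma(x)=2\langle x,x'\rangle I.$$
The operator $J_i=\Gamma(v^i)\Gamma(F^i)$ is anti-Hermitian, with $J_i^2=-I$. Conjugation by $e^{tJ_i/2}$ maps $\Gamma(x)$ to $\Gamma(x')$, where $x'$ is $x$ rotated by $t$ in the plane from $F^i$ toward $v^i$.

Apply the gates with generators $G_i=\mathrm i\,\bar\ell_iJ_i/(2\ell_i)$, in order, to the state $(I+\Gamma(F^1))/2^n$. Each generator has spectral width at most 1. The output is $(I+\Gamma(F(\theta)))/2^n$ for a unit vector $F(\theta)$, and $F(\theta^i)=F^i$.

For an unknown $x$ with $\|x\|_2<1$, measure $\{(I\pm\Gamma(x))/2\}$. Equivalently, apply an unknown final channel that writes this outcome to a qubit, and measure $Z$. The mean outcome is $f_x(\theta)=\langle x,F(\theta)\rangle$.

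**Step 3: information per shot.** We follow the van Trees method [12]. Put $\eta=\pi N/\sqrt{KS}<1$ and $r=\sqrt{\eta/N}$. Draw the $x_k$ independently with density $r^{-1}\cos^2(\pi x_k/2r)$ on $[-r,r]$. This density has Fisher information $\pi^2/r^2$, and $f_x(\theta)^2\le\eta$ everywhere.

For a fixed random seed of the protocol, let $\Pi$ be the joint density of $x$ and the outcome sequence. It is the prior times a factor $(1+yf_x(\theta))/2$ for each shot. Let $\Xi_k=\partial_{x_k}\ln\Pi$. Expectations below also average over the seed.

The estimate $\hat f_k$ depends only on the outcomes and the seed, and the prior vanishes at $x_k=\pm r$. Integration by parts gives
$$\mathbb E\big[(\hat f_k-f_x(\theta^k))\,\Xi_k\big]=F^k_k=\sqrt{w_k}.$$
A shot at $\theta$ adds $yF_k(\theta)/(1+yf_x(\theta))$ to $\Xi_k$. Given $x$ and the past, this term has mean zero and variance $F_k(\theta)^2/(1-f_x(\theta)^2)$. The terms are therefore orthogonal to one another and to the prior's term. Let $Q$ be the expected number of shots. Since $\|F(\theta)\|_2=1$,
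$$\sum_k\mathbb E\,\Xi_k^2\le\frac{N\pi^2}{r^2}+\frac Q{1-\eta}.$$
Cauchy–Schwarz gives $w_k\le\mathbb E\,\Xi_k^2/S$. Summing over $k$, and using $N\pi^2/r^2=\eta KS$, we obtain
$$KS\le\eta KS+\frac Q{1-\eta}.$$
Thus $Q\ge(1-\eta)^2KS=(\sqrt{KS}-\pi N)^2$. Some $x$ attains at least this average. ∎

### 8.3 Shot Reduction for a Complete Application

An arbitrary optimizer may let its tasks drift apart, which increases $K$. The cost of the sweep controller is bounded in advance.

**Theorem 3.** *From any initial point, with probability at least $1-\delta$, Algorithm 2 returns vectors with $\|g(\theta^i,c^i)\|_\infty\le\varepsilon$ for all $N$ tasks. It always uses at most*
$$p(S+Tm)=O\Big(\frac{p(1+D)}{\varepsilon^3}\log\frac{p(2+D)}{\varepsilon\delta}\Big)$$
*shots.*

*Proof.* The shot bound follows from the cap on moves. For $h\le1/4$, the formulas in Lemma 1 and $\sin b\ge1/\sqrt2$ give
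$$B\le\sqrt2\,h,\qquad1-\alpha=\frac{\sqrt2\sin(h/2)}{\sin b}\le h,\qquad1-\alpha^2=\frac{2\sin h}{1+\sin h}\ge h.$$
Also $\|c'-\alpha c\|_1\le h+(1-\alpha)\le2h$. Hence $|X_j|\le2h$ for both kinds of move.

**The estimates stay accurate.** Fix $j$. By (5), the error in $\hat g_j$ after $t$ moves is $\sum_{r=0}^t\alpha^{t-r}\xi_r$. Here $\xi_0$ is the initial error and $\xi_r$ is the centered sample mean of move $r$. Set $\xi_r=0$ after the algorithm stops.

For fixed $t$, the weights are deterministic. The error is thus a sum of martingale differences, one per sample, although the moves are adaptive. The Hoeffding–Azuma inequality bounds the probability that such a sum exceeds $h$ in magnitude by $2e^{-h^2/2v}$, where $v$ is the sum of the squared half-lengths of the conditional ranges. Here
$$v\le\frac{\alpha^{2t}}S+\frac{4h^2}m\cdot\frac{1-\alpha^{2t}}{1-\alpha^2}\le\frac1S.$$
Take a union bound over $j$ and $0\le t\le T$. With probability at least $1-\delta$,
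$$\|\hat g-g\|_\infty\le h\quad\text{throughout the run.}\tag{7}$$

**The sweep finishes.** Assume (7). A parameter move starts with directional derivative at most $-(\|\hat g\|_\infty-h)<-h$. By (4), the energy falls monotonically along the move, by at least
$$h\big(\|\hat g\|_\infty-\tfrac32h\big)\ge h^2/2.\tag{8}$$
Hamiltonian moves raise the energy by at most $D$ in total, and $|E|\le1$. The number of moves is therefore at most $2(2+D)/h^2+D/h<T$, so the algorithm does not abort.

When a vector is assigned, $\|g(\theta,c(s))\|_\infty\le3h$. Each task receiving it is within distance $h$ of $c(s)$. By (4) and linearity in $c$, that task's gradient is at most $4h=\varepsilon$. ∎

Estimating the gradient afresh after each move would give $\varepsilon^{-4}$ in this analysis. The exponent 3 is known for a single classical objective with stochastic Hessian-vector products [13]. Theorem 3 attains it for a whole scan, with the factor $1+D$ in place of $N$.

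### 8.4 Benefits at High Precision

Stationary points need not be ground states, so energy guarantees require assumptions. Let $R(\theta,s)$ be $E(\theta,c(s))$ minus the ground energy of $H(c(s))$. Assume there are $\Delta,R_0>0$ and $\mu\in(0,1]$ such that:

- **(G)** Each $H(c(s))$ has a unique ground state and gap at least $\Delta$.
- **(P)** The starting pair $(\theta,0)$ lies in the set $\{R\le R_0\}$. On its path component in that set, which we call the *basin*, $\|g\|_\infty^2\ge\mu R$.

Condition (P) is a local Polyak–Łojasiewicz inequality. It holds in the setting of [4], where one starts on a continuous branch of exact ground states with uniformly positive Hessian. Indeed, compactness gives a tube around the branch on which the energy is uniformly strongly convex in $\theta$. For small $R_0$, the basin stays inside that tube.

**Theorem 4.** *Assume (G) and (P), and let $0<\zeta\le\min(R_0,1/2)$. Put*
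$$h=\frac{\sqrt\zeta}{3/\sqrt\mu+1/\sqrt\Delta},\qquad\Lambda_0=\frac{12}{\sqrt\mu}\Big(\sqrt{R_0}+\frac D{\sqrt\Delta}\Big),$$
*and run Algorithm 2 with $\varepsilon=4h$. With probability at least $1-\delta$:*

1. *Every returned state has energy within $\zeta$ of its task's ground energy.*
2. *The sweep uses at most $pS(1+5\Lambda_0+5D)$ shots, where $S=\tilde O\big((\mu^{-1}+\Delta^{-1})/\zeta\big)$.*
3. *Given the returned vectors, post-processing estimates all their energies without bias and with variance at most $\zeta^2$. It uses at most $(1+\Lambda_0)\lceil\lambda/\zeta^2\rceil$ shots in expectation.*

*Proof.* Note that $h<1/4$. We first show that $\sqrt R$ is $\Delta^{-1/2}$-Lipschitz in $s$. Let $\psi$ be the ground-state projector. By (G), $1-\operatorname{tr}\psi\rho\le R/\Delta$. On each segment of the path, the Hellmann–Feynman formula gives $\partial_sR=\operatorname{tr}[H(\dot c)(\rho-\psi)]$, where $\|H(\dot c)\|\le1$. The inequality $\|\rho-\psi\|_1\le2\sqrt{1-\operatorname{tr}\psi\rho}$ [14] then yields
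$$|\partial_sR|\le2\sqrt{R/\Delta}.$$
Differentiating $\sqrt{R+\tau}$ and letting $\tau\downarrow0$ proves the Lipschitz bound.

Now assume (7). We show by induction that the run stays in the basin. Parameter moves stay there because they lower the energy monotonically. At each assignment, (P) gives $\sqrt R\le3h/\sqrt\mu$. Over the next distance $h$ along the path,
$$\sqrt R\le3h/\sqrt\mu+h/\sqrt\Delta=\sqrt\zeta.$$
So the next Hamiltonian move also stays in the basin. This proves claim 1 as well.

At a parameter move, $\|\hat g\|_\infty>2h$, and hence
$$\|\hat g\|_\infty-\tfrac32h\ge\tfrac16\big(\|\hat g\|_\infty+h\big)\ge\tfrac16\|g\|_\infty.$$
By (8) and (P), $R$ falls by at least $h\sqrt{\mu R}/6$. Thus $\sqrt R$ falls by at least $h\sqrt\mu/12$. It starts at no more than $\sqrt{R_0}$, and Hamiltonian moves raise it by at most $D/\sqrt\Delta$ in total. The parameter moves therefore have total length at most $\Lambda_0$.

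There are at most $(\Lambda_0+D)/h$ moves, each costing $pm\le5phS$ shots. This proves claim 2. The returned vectors lie in order on the parameter trajectory, so $K\le1+\Lambda_0$. Theorem 1 and (6) give claim 3. ∎

For a fixed path, finding all the states costs $\tilde O(1/\zeta)$ shots and reading all their energies costs $O(1/\zeta^2)$, regardless of $N$.

### 8.5 Separation from TreeVQA

Consider the two-site transverse-field Ising model and the ansatz
$$H_x=-\tfrac12\sin x\;Z_1Z_2-\tfrac14\cos x\,(X_1+X_2),\qquad e^{\mathrm i\theta Y_1Z_2/2}|{+}{+}\rangle.$$
The tasks are $N\ge2$ equally spaced values of $x$ from $\pi/6$ to $\pi/3$. The initial angle is $0$.

**Theorem 5.** *For $0<\zeta\le1/36$, RelayVQA is $\zeta$-accurate on this application with $O(\zeta^{-2})$ expected shots. Every $\zeta$-accurate configuration of TreeVQA needs $\Omega(\zeta^{-2}\min(N,\zeta^{-1/2}))$ expected shots. The implied constants are absolute.*

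*Proof.* The ansatz state is $\cos\frac\theta2|{+}{+}\rangle+\sin\frac\theta2|{-}{-}\rangle$. It has $\langle Z_1Z_2\rangle=\sin\theta$ and $\langle X_1\rangle=\langle X_2\rangle=\cos\theta$, so its energy is $-\frac12\cos(\theta-x)$. The eigenvalues of $H_x$ are $\pm\frac12$ and $\pm\frac12\sin x$.

**Upper bound.** Each Hamiltonian on the polygonal path equals $rH_x$, with $\cos\frac\pi{12}\le r\le1$ and $x\in[\pi/6,\pi/3]$. Hence (G) holds with $\Delta=1/16$. Direct calculation gives $R=r\sin^2\frac{\theta-x}2$ and $g^2=R(r-R)$. So (P) holds with $R_0=1/4$ and $\mu=1/2$. Also $D=(\sqrt3-1)/2$.

Apply Theorem 4 with $\delta=\zeta/2$. The mean absolute error is at most $\zeta+\zeta+2\delta=3\zeta$. When (7) holds, the cost is $O(\zeta^{-2})$. Otherwise, the sweep costs $\tilde O(\zeta^{-3/2})$ by Theorem 3 and assigns at most $1+D/h$ distinct vectors. Readout then costs $O(\zeta^{-5/2})$. Weighted by $\delta$, this case adds $O(\zeta^{-3/2})$.

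**Lower bound.** A state is within $\zeta$ of the ground energy only if $|\theta-x|\le2\arcsin\sqrt\zeta\le\pi\sqrt\zeta$, modulo $2\pi$. One state therefore serves at most $1+12N\sqrt\zeta$ tasks. With probability at least $1/2$, the number of final clusters satisfies
$$C\ge\frac N{1+12N\sqrt\zeta}=\Omega\big(\min(N,\zeta^{-1/2})\big).$$

It remains to bound $S$. With probability at least $1/2$, some final cluster serves $x=\pi/6$. Condition on such a set of final parameters. That cluster has $\theta\in[0,\pi/3]$ modulo $2\pi$.

Its estimation error $W$ for this task is a mean of $S$ independent centered variables, each bounded by 2. Their variance $\sigma^2$ is at least $\cos^2\theta/16\ge1/64$, from the $Z_1Z_2$ term alone. Thus $\mathbb EW^2=\sigma^2/S$ and $\mathbb EW^4\le48/S^2$. Hölder's inequality gives
$$\mathbb E|W|\ge\frac{(\mathbb EW^2)^{3/2}}{(\mathbb EW^4)^{1/2}}\ge\frac{\sigma^3}{7\sqrt S}.$$
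The reported minimum is at most the ground energy plus $\zeta+W$. Its conditional mean absolute error is therefore at least $\mathbb E\max(-W,0)-\zeta=\frac12\mathbb E|W|-\zeta$. An overall error of at most $3\zeta$ forces $\mathbb E|W|\le14\zeta$ for some such parameters, and hence $S=\Omega(\zeta^{-2})$. The final evaluation alone costs $3CS$ shots. ∎

The constants in Theorem 1 are small on this example. At the optimal angles, $K\le1+\pi/6$ for every $N$. A round of 1,000 tasks then uses over $650\times$ fewer expected shots than evaluating each task separately with the same guarantee.

## 9 Discussion

### 9.1 Limits of the Guarantees

**Empirical performance.** We report no simulations. The per-round ratios above are not comparable with TreeVQA's measured end-to-end average. Savings on its molecular benchmarks depend on their tree lengths, which can grow with system size.

**Variance.** Relaying preserves the worst-case bound $V_O/S$. Direct measurement of a nearly deterministic Pauli term beats that bound, so such terms may be better measured directly. Relayed errors are also correlated across tasks.

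**Hardware.** The model assumes that noise does not depend on the angles or drift during a run. Relaying also uses more distinct angle settings, which matters when reprogramming is expensive.

**Optimality.** Theorem 2 concerns one round, in the worst case over configurations with given edge lengths. Particular configurations can be cheaper. We do not claim that Theorems 3 and 4 are optimal.

### 9.2 Expanding RelayVQA Scope

**Beyond one-parameter scans.** Theorems 1 and 3 apply to arbitrary task sets. If the vectors are a fixed Lipschitz image of a regular $d$-dimensional grid, a path through neighboring grid points gives $K=O(N^{1-1/d})$. The saving then grows at least as $N^{1/d}$.

**Beyond optimization.** Theorem 1 applies to any batch of evaluations of one circuit, including scans over time or coupling strength in a fixed-depth Trotter simulation.

## 10 Related Work

TreeVQA [1] is the closest work, and we take from it the multi-task problem and the coefficient metric. Meta-VQE [15] and solution-path learning [16] fit a map from tasks to parameters, so their accuracy depends on how well the chosen family represents that map. Eigenvector continuation [17] combines a few states but needs overlap measurements. Geometry-aware scans [18] adjust the effort spent on each task. Adiabatic warm starts [4, 5] give trainability and tracking guarantees. Our controller follows their path-tracking idea and also carries the gradient estimate along the path.

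Quantum analytic descent [19] and patch surrogates [20] reuse measurements near one parameter vector through truncated expansions. Relaying has no truncation bias and no patch boundary. Lemma 1 is an interpolation formula of classical type [6], and related series give derivative shift rules [7, 21].

Damped recursive estimators come from stochastic optimization, notably STORM [22] and Hessian-corrected methods [13, 23]. Recursive variance reduction has also been applied to single quantum optimization tasks [24]. To our knowledge, the cost formula $K$, its matching lower bound and the resulting multi-task shot bounds are new.

## 11 Conclusion

RelayVQA lets tasks with different parameters share shots without bias. An additional task at distance $\ell$ from an evaluated one costs a fraction $\sin\min(\ell,\pi/2)$ of a fresh evaluation, and no black-box protocol improves this in the worst case at high precision. For one-parameter scans, the cost of a complete application is bounded independently of the number of tasks.
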